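# Collision of a solitary wave with an obstacle for the nonlinear focusing Schrödinger equation in the $L^2$-critical and supercritical cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing Schrödinger equation outside a smooth compact obstacle, and ask what becomes of a solution that is a pure solitary wave as $t\to-\infty$. In the $L^2$-critical case, in dimension two or three and outside a star-shaped obstacle, we prove that the solitary wave is always destroyed: the solution is global and its whole mass scatters. In the $L^2$-supercritical case in dimension three, we prove that the collision is inelastic, whatever the shape of the obstacle. There is no condition on the speed or size of the wave, or on the distance from its trajectory to the obstacle. The proof shows that the reflection of the exponential tail of the wave creates a complex singularity in the Fourier transform of the solution, and that a solution which does not radiate cannot have this singularity.

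**Contents.** 1. Introduction. 2. Destruction of the solitary wave assuming a rigidity result. 3. Proof of the rigidity result. 4. Inelasticity for an arbitrary obstacle. Appendix A. Proofs of two technical lemmas. Appendix B. Computation of two kernel estimates.

## 1. Introduction

Let $\Theta\subset\mathbb R^d$ be the closure of a nonempty, bounded, smooth open set, with connected complement $\Omega$. We consider the Dirichlet problem
$$
i\partial_tu+\Delta u=-|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{NLS$_\Omega$}
$$
where either $d=3$ and $\frac73\le p<5$, or $d=2$ and $p=3$. The mass and the energy are
$$
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.
$$
The equation is $L^2$-critical if $p=1+\frac4d$, and $L^2$-supercritical otherwise.

By a *solution* on an interval $I$ we mean a function $u\in C(I,H^1_0(\Omega))$ which satisfies the equation, has constant mass and energy, and is such that $|u|^p\in L^1_{loc}(I,L^2)$. The last condition is automatic for $p\le3$.

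The Cauchy problem is locally well posed in two situations: for $d=2$, with uniqueness in $L^\infty_tH^1_0$ [Ca, §3.6], and for $d=3$ and a non-trapping obstacle, with uniqueness in $L^\infty_tH^1_0\cap L^4_tL^\infty_x$ (see [BGT], [PV], [BSS]). The existence time and these norms are controlled by the $H^1$ norm of the data. This applies in particular when $\Theta$ is *star-shaped*, that is, $x\cdot\nu\ge0$ on $\partial\Omega$, where $\nu$ is the unit normal pointing into $\Omega$.

For $\omega>0$, let $Q_\omega$ be the positive radial $H^1$ solution of $-\Delta Q_\omega+\omega Q_\omega=Q_\omega^p$, and let $Q=Q_1$. The equation on $\mathbb R^d$ has the solitons
$$
H(t,x)=e^{i\varphi(t,x)}Q_\omega(x-x_0-tv),\qquad \varphi=\tfrac12v\cdot x-\tfrac14|v|^2t+\omega t+\varphi_0. \tag{1.1}
$$
For $d=3$, $\frac73<p<5$, a strictly convex obstacle and any $v\ne0$, O. Landoulsi [La1] constructed a solution of (NLS$_\Omega$) that converges exponentially fast to such a soliton as $t\to+\infty$. The construction takes place while the wave is far from the obstacle. Our goal is to follow such solutions through the collision, so we reverse time.

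**Definition 1.1.** Let $H$ be a soliton with $v\neq0$. An *incoming solitary wave* asymptotic to $H$ is a solution $u$ on an interval $(-\infty,T)$ such that $\|u(t)-H(t)\|_{H^1(\Omega)}=O(e^{\delta t})$ as $t\to-\infty$, for some $\delta>0$.

Our main result determines the outcome of the collision in the critical case.

**Theorem 1.2.** *Let $d\in\{2,3\}$, $p=1+\frac4d$, and let $\Theta$ be star-shaped. For every soliton $H$ with $v\ne0$ there is an incoming solitary wave asymptotic to $H$. Every maximal solution of the Cauchy problem which is an incoming solitary wave is global and scatters: there is $u_+\in H^1(\mathbb R^d)$, with $\|u_+\|_{L^2}=\|Q\|_{L^2}$, such that*
$$
\lim_{t\to+\infty}\big\|u(t)-e^{it\Delta_{\mathbb R^d}}u_+\big\|_{H^1(\mathbb R^d)}=0 .
$$
*Here $u$ is extended by zero. Moreover $\|u(t)\|_{L^q}\le Ct^{-d(\frac12-\frac1q)}$ for $t\ge1$ and $2\le q\le6$.*

**Remark 1.3.** The obstacle may be arbitrarily small and arbitrarily far from the line $x_0+\mathbb Rv$. O. Landoulsi, S. Roudenko and K. Yang [LRY] studied the collision numerically in dimension two. They distinguish strong interactions, in which the wave splits, from weak ones, in which it is transmitted almost intact. For the cubic equation, Theorem 1.2 shows that an exact solitary wave eventually disperses completely in both regimes.

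**Remark 1.4.** Reversing time gives solutions that are pure radiation at $-\infty$ and a pure soliton at $+\infty$. On $\mathbb R^d$ there are none: by the conservation laws and the variational characterization of $Q$, a solution of the critical equation that converges to a soliton is that soliton.

In the supercritical case, outside a strictly convex obstacle, R. Killip, M. Visan and X. Zhang [KVZ] and K. Yang [Ya] proved scattering below the ground state threshold. T. Duyckaerts, O. Landoulsi and S. Roudenko [DLR] treated the threshold itself for the cubic equation. The solutions of [La1] lie above the threshold, so these results give no information on their other end. Our second theorem applies to them.

**Theorem 1.5.** *Let $d=3$, $\frac73\le p<5$, and let $\Theta$ be arbitrary. Let $u$ be an incoming solitary wave with velocity $v$ which is global and bounded in $H^1_0(\Omega)$. Then, for every unit vector $\theta$ close enough to $v/|v|$ and every $c<|v|$,*
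$$
\limsup_{t\to+\infty}\int_{\theta\cdot x>ct}|u(t,x)|^2\,dx>0. \tag{1.2}
$$
*In particular, no incoming solitary wave satisfies $\|u(t)-H_+(t)\|_{H^1(\Omega)}\to0$ as $t\to+\infty$ for a soliton $H_+$.*

Exponential convergence at $-\infty$ is part of Definition 1.1, as in [La1]. No rate is assumed at $+\infty$. Theorem 1.5 does not identify the final state.

We also mention that multi-solitons outside an obstacle were constructed in the subcritical case in [La2]. For one-dimensional Schrödinger equations, collisions have been described in perturbative regimes by J. Holmer, J. Marzuola and M. Zworski [HMZ], G. Perelman [Pe] and A. Moutinho [Mo]. Y. Martel and F. Merle proved inelasticity results for the quartic KdV equation [MM2], [MM3] and for the critical wave equation [MM4]. The idea that the spatial tail of a solution can rule out an elastic collision, without any description of the collision itself, comes from [MM3].

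**Sketch of the proof of Theorem 1.2.** Take $\omega=1$. Long before the collision, the obstacle sees the tail of $H$ as a plane wave with complex wave number $k=\frac{|v|}2+i$. The reflection of this wave makes the Fourier transform of $u$ singular along the complex quadric $\zeta\cdot\zeta=k^2$. If no radiation travelled ahead of the solution, this singularity would have to be absent. Since $d\ge2$, the reflected wave would then vanish in every direction, which contradicts the boundary condition. This is our rigidity result, Proposition 2.5.

In §§2.1–2.3 we recall facts about the ground state, the linearized operator and virial identities. In §2.4 we deduce Theorem 1.2 from Proposition 2.5. By arguments of F. Merle [Me] and V. Banica [Ba], a solution of critical mass that does not scatter concentrates its whole mass at one point or at one velocity, and therefore does not radiate.

Section 3 proves Proposition 2.5. In §3.1 we obtain the sharp rate of convergence at $-\infty$ by the energy method of [MM1], [CMM], [CF] and [La1]. In §3.2 we compute the reflected wave. In §3.3 we show that the absence of radiation forces exponential decay ahead of the wave. We conclude in §3.4.

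**Sketch of the proof of Theorem 1.5.** In Section 4 we assume that the mass in (1.2) tends to zero. The endpoint Strichartz estimate and a convexity argument then give enough integrability in time to apply Proposition 2.5.

Appendix A proves the lemmas of Section 2 on concentration and on approximate solutions. Appendix B contains two estimates for the free propagator.

**Notation.** Functions on $\Omega$ are extended by zero, and $e^{it\Delta}$ is always the propagator on $\mathbb R^d$. We write $F(z)=|z|^{p-1}z$, $(f,g)=\operatorname{Re}\int f\bar g$, $\widehat f(\zeta)=\int e^{-i\zeta\cdot x}f\,dx$, $\zeta^2=\zeta\cdot\zeta$, $x=(x_1,x')$ and $D_1=-i\partial_1$. We fix a smooth function $0\le\Psi\le1$ that vanishes near $\Theta$ and equals $1$ outside a ball $B$. The positive constants $C$ and $\delta$ may change from line to line.

Set $b=p+1$ and $m=\frac{4(p+1)}{d(p-1)}$. The pair $(m,b)$ is admissible and $2<m\le p+1$. We use the Strichartz estimates on $\mathbb R^d$ (see [KT]) in the spaces
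$$
X=L^m_tL^b_x,\qquad X'=L^{m'}_tL^{b'}_x,\qquad N=X'+L^1_tL^2_x .
$$
For any weight $\rho\ge0$, Hölder's inequality gives
$$
\big\|\rho^{m-1}|w|^p\big\|_{X'}\le\|\rho w\|_X^{m-1}\|w\|_{L^\infty L^b}^{p+1-m}. \tag{1.3}
$$
After scaling the solution and the obstacle, we assume $\omega=1$. We put $\beta=|v|$ and $\theta_0=v/\beta$.

## 2. Destruction of the solitary wave assuming a rigidity result

### 2.1. Properties of the ground state

There is $c_Q>0$ such that, as $|x|\to\infty$ (see [GNN]),
$$
Q(x)=(c_Q+o(1))|x|^{-\frac{d-1}2}e^{-|x|},\qquad \nabla Q=-\Big(\frac x{|x|}+o(1)\Big)Q. \tag{2.1}
$$

Let $p=1+\frac4d$ for the rest of this subsection. Then $E(Q)=0$, and $E(f)\ge0$ whenever $M(f)\le M(Q)$ [We1]. Applying this to $e^{i\lambda a}f$, with $a$ real-valued and $\lambda\in\mathbb R$, gives Banica's inequality [Ba]:
$$
\Big|\operatorname{Im}\int\bar f\,\nabla a\cdot\nabla f\Big|^2\le2E(f)\int|\nabla a|^2|f|^2\qquad\text{if }M(f)\le M(Q). \tag{2.2}
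$$
The next lemma collects arguments from [Me] and [Ba]. It is proved in Appendix A.

**Lemma 2.1.** *Let $f\in C((0,1],H^1(\mathbb R^d))$ satisfy $M(f(s))=M(Q)$, $E(f(s))\le C$ and $|y|f(s)\in L^2$. Assume that, for all real $a\in C^1$ with $|\nabla a|\le C\langle y\rangle$,*
$$
\frac d{ds}\int a|f|^2=-2\operatorname{Im}\int\bar f\,\nabla a\cdot\nabla f.
$$
*Then $\|yf(s)\|_{L^2}$ is bounded, $\lim_{K\to\infty}\limsup_{s\to0}\|yf(s)\|_{L^2(|y|>K)}=0$, and one of the following holds.*

*(i) $f$ is bounded in $H^1$.*

*(ii) There is $y_*$ such that, for every $R>0$, $f(s)$ is bounded in $H^1(|y-y_*|>R)$ and tends to $0$ in $L^2(|y-y_*|>R)$ as $s\to0$.*

### 2.2. Spectral theory of the linearized operator

Let $Lh=-\Delta h+h-F'(Q)h$, where $F'$ is the real differential of $F$, and let $\mathcal L=iL$. The linearized equation is $\partial_th+\mathcal Lh=0$. The following facts are known.

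**Proposition 2.2.** *There is a finite-dimensional real space $\mathcal E\subset H^2$, invariant under $\mathcal L$, with a basis $(\phi_j)$ such that*
$$
\|h\|_{H^1}^2\le C(Lh,h)+C\sum_j(h,i\phi_j)^2\qquad\text{for all }h\in H^1. \tag{2.3}
$$
*Its elements and their gradients are $O(e^{-(1-\sigma)|x|})$ for every $\sigma>0$.*

*In the critical case $\mathcal L$ is nilpotent on $\mathcal E$.*

*In the supercritical case the real spectrum of $\mathcal L$ is $\{0,\pm e_0\}$ with $e_0>0$, and $\mathcal E=\mathcal E_0\oplus\mathbb R\mathcal Y^+\oplus\mathbb R\mathcal Y^-$. Here $\mathcal L$ is nilpotent on $\mathcal E_0$, $\mathcal L\mathcal Y^\pm=\pm e_0\mathcal Y^\pm$, and $(\mathcal Y^-,i\mathcal Y^+)\ne0$.*

The space $\mathcal E_0$ is spanned by $iQ$, $\partial_jQ$, $ix_jQ$ and $\Lambda Q=\frac2{p-1}Q+x\cdot\nabla Q$. In the critical case one adds $i|x|^2Q$ and the real radial solution $\varrho$ of $L\varrho=|x|^2Q$; the statement is then due to Weinstein [We2], with [Kw].

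For the supercritical case see [DR], [CMM] and [La1, §2.2]. There, (2.3) is stated with the scalar products against $i\mathcal Y^\pm$, $\partial_jQ$ and $iQ$. To obtain our form, apply it to $h$ minus its orthogonal projection on $\ker L$, and control that projection using $(\partial_jQ,x_jQ)\ne0$ and $(Q,\Lambda Q)\neq0$.

We handle the unstable direction with the approximate solutions of [DR]. The next lemma is proved in Appendix A.

**Lemma 2.3.** *In the supercritical case, for each $A\in\mathbb R$ there is a finite sum*
$$
W_A(t)=Q+\sum_{j\ge1}A^je^{je_0t}Z_j,\qquad Z_1=\mathcal Y^-,\quad Z_j\in H^2,\quad |Z_j|+|\nabla Z_j|\le CQ,
$$
*such that $\mathcal R=i\partial_tW_A+\Delta W_A-W_A+F(W_A)$ satisfies $|\mathcal R|+|\partial_t\mathcal R|\le Ce^{2\beta t}Q^p$ for $t$ near $-\infty$.*

In the critical case we set $W_A=Q$, and all terms involving $e_0$ below are to be omitted.

### 2.3. Virial identities

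For a solution $u$ and a bounded Lipschitz function $a(t,x)$,
$$
\frac d{dt}\int a|u|^2=\int\partial_ta\,|u|^2+2\operatorname{Im}\int\bar u\,\nabla a\cdot\nabla u. \tag{2.4}
$$
Let $Z(t,x)$ be a smooth vector field, bounded together with its derivatives, such that $Z\cdot\nu\ge0$ on $\partial\Omega$. Then, in the sense of distributions,
$$
\begin{aligned}
\frac d{dt}\operatorname{Im}\int\bar uZ\cdot\nabla u\ge{}&\operatorname{Im}\int\bar u\,\partial_tZ\cdot\nabla u+2\operatorname{Re}\sum_{j,l}\int\partial_jZ_l\,\partial_ju\,\partial_l\bar u\\
&-\frac12\int|u|^2\Delta\operatorname{div}Z-\frac{p-1}{p+1}\int|u|^{p+1}\operatorname{div}Z,
\end{aligned}\tag{2.5}
$$
with equality if $Z=0$ on $\partial\Omega$.

For regular solutions the two sides differ by $\int_{\partial\Omega}Z\cdot\nu\,|\partial_\nu u|^2$. In general, do the computation for $(1-\varepsilon\Delta_\Omega)^{-2}u$, where $\Delta_\Omega$ is the Dirichlet Laplacian. Treat $G=-F(u)\in L^1_{loc}L^2$ as a source, drop the boundary term, and let $\varepsilon\to0$. In the limit the source contributes $\operatorname{Re}\int\bar G(2Z\cdot\nabla u+u\operatorname{div}Z)$, which is the last term of (2.5).

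**Lemma 2.4.** *An incoming solitary wave satisfies $|x|u(t)\in L^2$ for all $t$. Consequently (2.4) holds for weights of quadratic growth.*

*Proof.* Let $\phi=\min\big((|x|-2\beta|t|)_+,K\big)$. By (2.4) with $a=\phi^2$,
$$
\Big|\frac d{dt}\|\phi u\|_{L^2}\Big|\le C\|u\|_{H^1(|x|>2\beta|t|)}\le Ce^{\delta t}
$$
near $-\infty$, with $C$ independent of $K$. Also $\|\phi u\|_{L^2}\to0$ as $t\to-\infty$. Integrating and letting $K\to\infty$ proves the claim near $-\infty$. The weight $\phi=\min(|x|,K)$ propagates it to later times. ∎

### 2.4. Concentration argument

**Proposition 2.5 (Rigidity).** *Let $u$ be an incoming solitary wave. There is a neighborhood $\mathcal V$ of $\theta_0$ in the unit sphere with the following property. If $\theta\in\mathcal V$ and $0<c_1<\beta$, there is no function $U\in C(\mathbb R,L^2(\mathbb R^d))\cap L^\infty(\mathbb R,H^1(\mathbb R^d))$ such that, for some $T_0$ and $K$:*

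*(a) $U=\Psi u$ for $t\le T_0$;*

*(b) $\|U(t)\|_{L^2}\to0$ as $t\to+\infty$;*

*(c) on $\{t\ge T_0\}$, the function $g=(i\partial_t+\Delta)U+F(U)$ belongs to $N$ and is supported in $\{\theta\cdot x\le c_1t+K\}$.*

The proof is postponed to Section 3. Whenever $\theta$ is fixed, we choose coordinates so that $x_1=\theta\cdot x$.

**Corollary 2.6.** *Let $u$ be a global incoming solitary wave, $\theta\in\mathcal V$ and $0<c_0<c_1<\beta$. The following cannot all hold for $t\ge1$:*

*(1) $u(t)$ is bounded in $H^1(x_1>c_0t)$ and tends to $0$ in $L^2(x_1>c_0t)$;*

*(2) $1_{x_1>c_0t}\,u\in X$;*

*(3) $\displaystyle\int_1^\infty\Big\|2\partial_1u-i\frac{x_1}tu\Big\|_{L^2(c_0t<x_1<c_1t)}\frac{dt}t<\infty$.*

*Proof.* Let $0\le\chi_0\le1$ be smooth, equal to $0$ on $(-\infty,c_0]$ and to $1$ on $[c_1,\infty)$. Let $\chi=1$ for $t\le1$ and $\chi=\chi_0(x_1/t)$ for $t\ge2$, and take a smooth convex combination of the two in between. Put $U=\chi\Psi u$. For large $t$,
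$$
g=\frac{\chi_0'}t\Big(2\partial_1u-i\frac{x_1}tu\Big)+\frac{\chi_0''}{t^2}u+(\chi_0^p-\chi_0)F(u).
$$
By (1.3), conditions (1)–(3) would give (a)–(c). ∎

*Proof of Theorem 1.2 assuming Proposition 2.5.* Existence is proved at the end of §3.1. Let $u$ be an incoming solitary wave with maximal interval $(-\infty,T^*)$. Letting $t\to-\infty$ gives
$$
M(u)=M(Q),\qquad E(u)=\frac{\beta^2}8M(Q).
$$

**Step 1: Global existence.** Suppose $T^*<\infty$. Then $f(s)=u(T^*-s)$ is unbounded in $H^1$, so alternative (ii) of Lemma 2.1 holds.

Take $K>|y_*|+1$. Let $0\le\chi(t,x)\le1$ be smooth, equal to $1$ if $t\le T^*-2$ or $|x|\ge2K$, and equal to $0$ if $t\ge T^*-1$ and $|x|\le K$. Set $U=\chi\Psi u$ for $t<T^*$ and $U=0$ for $t\ge T^*$.

By (ii), $U\in C(\mathbb R,L^2)\cap L^\infty H^1$. With $T_0=T^*-2$, the function $g$ is in $L^\infty L^2$ and has compact support in $\{t\geq T_0\}$. This contradicts Proposition 2.5.

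**Step 2: The pseudo-conformal energy.** Let $V=\int|x|^2|u|^2$ and $A=\operatorname{Im}\int\bar u\,x\cdot\nabla u$. Then $V'=4A$. Since $\Theta$ is star-shaped, we may apply (2.5) to truncations of $Z=x$, which gives $A'\ge4E(u)$. Hence $V-4tA+8t^2E(u)$ is nonincreasing for $t>0$.

Define $f$ by
$$
u(t)=\mathcal U_tf(1/t),\qquad(\mathcal U_th)(x)=t^{-d/2}e^{i|x|^2/4t}h(x/t).
$$
The nonincreasing quantity above equals $8E(f(1/t))$. Together with (2.4), applied to $a(x/t)$, this shows that $f$ satisfies the assumptions of Lemma 2.1. We also record that
$$
\nabla\,\mathcal U_th=\mathcal U_t\Big(\frac i2yh+\frac1t\nabla h\Big). \tag{2.6}
$$

**Step 3: The mass does not concentrate at one velocity.** Suppose that $f$ satisfies (ii). By (2.2),
$$
|(\sqrt V)'|\le\sqrt{8E(u)}=\beta\sqrt{M(Q)}.
$$
Since $|y_*|^2M(Q)\le\liminf V(t)/t^2$, we get $|y_*|\le\beta$. We can therefore choose $\theta\in\mathcal V$ and $c_0,c_1$ with
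$$
\max(0,\theta\cdot y_*)<c_0<c_1<\beta.
$$
On $\{y_1>c_0\}$, the function $f(s)$ is bounded in $H^1$ and tends to $0$ in $L^2$. As $\|yf\|_{L^2}$ is bounded, (2.6) gives condition (1) of Corollary 2.6. Sobolev's inequality and (2.6) also give
$$
\|u(t)\|_{L^b(x_1>c_0t)}\le Ct^{-2/m},\qquad\Big\|2\partial_1u-i\frac{x_1}tu\Big\|_{L^2(x_1>c_0t)}\le\frac Ct .
$$
So (2) and (3) hold as well, a contradiction.

**Step 4: Scattering.** We now know that $f$ is bounded in $H^1$. This proves the $L^q$ decay.

On $\{y\in s\Omega\}$ we have $-i\partial_sf+\Delta f+F(f)=0$. Thus $s\mapsto\int f(s)\phi$ is Lipschitz near $0$ for every $\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, and $f(s)$ has a weak limit $f_0$ in $H^1$ as $s\to0$. By Rellich's theorem and Lemma 2.1, $\langle y\rangle(f(s)-f_0)\to0$ in $L^2$.

The function $\mathcal U_te^{-i\Delta/t}f_0$ is an $H^1$ solution of the free equation; call it $e^{it\Delta}u_+$. As $s\to0$, $e^{-is\Delta}f_0\to f_0$ in $H^1$ and in $L^2(\langle y\rangle^2dy)$. By (2.6), $u(t)-e^{it\Delta}u_+\to0$ in $H^1$. ∎

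## 3. Proof of the rigidity result

### 3.1. Sharp rate of convergence

For a function $\phi(t,y)$, write $\phi^\sharp(t,x)=e^{i\varphi(t,x)}\phi(t,x-x_0-tv)$. Thus $H=Q^\sharp$, and
$$
(i\partial_t+\Delta)\phi^\sharp=(i\partial_t\phi+\Delta\phi-\phi)^\sharp.
$$

**Proposition 3.1.** *Let $u$ be an incoming solitary wave. There is $A\in\mathbb R$ such that $r=u-\Psi W_A^\sharp$ satisfies, as $t\to-\infty$,*
$$
\|r(t)\|_{H^1}=O(e^{\beta't})\qquad\text{for every }\beta'<\beta. \tag{3.1}
$$
*In particular $\|u(t)\|_{H^1(B)}=O(e^{\beta't})$.*

*Proof.* For the moment let $A$ be arbitrary and write $W=W_A$. Then
$$
\begin{aligned}
(i\partial_t+\Delta)r={}&-\big(F(\Psi W^\sharp+r)-F(\Psi W^\sharp)\big)-[\Delta,\Psi]W^\sharp\\
&+(\Psi-\Psi^p)F(W^\sharp)-\Psi\mathcal R^\sharp.
\end{aligned}\tag{3.2}
$$
Fix a small $\sigma>0$. Put $\beta'=(1-2\sigma)\beta$ and $B_t=\{|x|\le\sigma\beta|t|\}$. The functions $W^\sharp$, and $\phi^\sharp$ for $\phi\in\mathcal E$, are $O(e^{\beta't})$ in $H^1(B_t)\cap L^\infty(B_t)$. We write $\|r\|=\|r\|_{H^1}$, and work where $-t$ is large and $\|r\|$ is small.

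**Step 1: The directions in $\mathcal E$.** For $\phi\in\mathcal E$ or $\phi=\partial_tW$, (3.2) and Taylor's formula give
$$
\frac d{dt}(r,i\Psi\phi^\sharp)=\Big(r,\Psi\big(i\partial_t\phi+\Delta\phi-\phi+F'(W)\phi\big)^\sharp\Big)+O\big(\|r\|^2+e^{2\beta't}\big).
$$
When $\phi=\partial_tW$, the inner bracket equals $\partial_t\mathcal R$, and the error has an extra factor $e^{e_0t}$ because it is linear in $\phi$.

Let $\alpha_\phi=(r,i\Psi\phi^\sharp)$ for $\phi\in\mathcal E$, and $|\alpha|=\sum_j|\alpha_{\phi_j}|$. We obtain
$$
\alpha_\phi'=\alpha_{\mathcal L\phi}+O\big(e^{e_0t}\|r\|+\|r\|^2+e^{2\beta't}\big), \tag{3.3}
$$
$$
\frac d{dt}\big(r,i\Psi(\partial_tW)^\sharp\big)=O\big(e^{e_0t}\|r\|^2+e^{2\beta't}\big). \tag{3.4}
$$

**Step 2: Energy estimate.** Let $\chi(t,x)=\chi_1(x/(\sigma\beta|t|))$, where $0\le\chi_1\le1$ is smooth, vanishes for $|x|\le\frac12$ and equals $1$ for $|x|\ge1$. Set
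$$
\mathcal F=E(u)+\frac12\Big(1+\frac{\beta^2}4\Big)M(u)-\frac12\operatorname{Im}\int\chi^2\bar u\,v\cdot\nabla u,\qquad \mathcal S=E+\frac12M.
$$
The derivatives of $\chi$ are $O(1/|t|)$ and supported in $B_t$. The equality case of (2.5) therefore gives
$$
|\mathcal F'|\le C|t|^{-1}\|r\|^2+Ce^{2\beta't}.
$$

Since $\mathcal S'(W)=i\partial_tW-\mathcal R$, we have $\frac d{dt}\mathcal S(W)=-(\mathcal R,\partial_tW)$, and so $\mathcal S(W)=\mathcal S(Q)+O(e^{2\beta t})$.

On $\mathbb R^d$, and with $\chi=1$, the value of $\mathcal F$ at $\phi^\sharp$ would be $\mathcal S(\phi)$. The cutoffs $\chi$ and $\Psi$ differ from $1$ only in $B_t$. Define $h$ by $h^\sharp=\chi r$. Expanding $\mathcal F$ in powers of $r$, we find that
$$
\mathcal G=\mathcal F-\mathcal S(Q)-\big(r,i\Psi(\partial_tW)^\sharp\big)
$$
satisfies
$$
\begin{aligned}
2\mathcal G={}&(Lh,h)+\int(1-\chi^2)\Big(|\nabla r|^2+\big(1+\tfrac{\beta^2}4\big)|r|^2\Big)\\
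&+O\big(e^{2\beta't}+e^{\beta't}\|r\|+|t|^{-1}\|r\|^2+\|r\|^3\big).
\end{aligned}
$$
Also $(h,i\phi)=\alpha_\phi+O(e^{\beta't}\|r\|)$. By (2.3) and (3.4),
$$
\|r\|^2\le C\mathcal G+C|\alpha|^2+Ce^{2\beta't},\qquad|\mathcal G'|\le\frac C{|t|}\|r\|^2+Ce^{2\beta't}. \tag{3.5}
$$

**Step 3: Improvement of the rate.** We start with $A=0$. Suppose that $\|r\|=O(e^{\lambda t})$ with $0<\lambda<\beta'$. Take $\lambda'\ne e_0$ with
$$
\lambda<\lambda'\le\min(2\lambda,\lambda+e_0,\beta').
$$
The error in (3.3) is $O(e^{\lambda't})$. Integrating from $-\infty$ gives $\alpha_\phi=O(e^{\lambda't})$ for $\phi$ in the generalized kernel and for $\phi=\mathcal Y^-$. For the remaining component,
$$
\alpha_{\mathcal Y^+}=c\,e^{e_0t}+O(e^{\lambda't})
$$
with some constant $c$. There are three cases.

- If $\lambda'<e_0$, the first term is also $O(e^{\lambda't})$.
- If $\lambda>e_0$, then $c=0$.
- If $\lambda\le e_0<\lambda'$, replace $A$ by $A+c/(\mathcal Y^-,i\mathcal Y^+)$. This preserves the bound $\|r\|=O(e^{\lambda t})$ and makes $c=0$.

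In all cases $|\alpha|=O(e^{\lambda't})$.

Let $I(t)=\int_{-\infty}^t|s|^{-1}\|r(s)\|^2ds$. By (3.5), $\|r\|^2\le C_0I+Ce^{2\lambda't}$ for some $C_0$. Hence
$$
(|t|^{C_0}I)'\le C|t|^{C_0-1}e^{2\lambda't}.
$$
Since $I$ decays exponentially at $-\infty$, we may integrate, and we obtain $\|r\|=O(e^{\lambda't})$.

Finitely many repetitions reach any rate below $\beta'$, and $\sigma$ is arbitrary. The constant $A$ is changed at most once, when the rate crosses $e_0$. ∎

*Proof of the existence statement in Theorem 1.2.* Let $u_n$ be the solution with $u_n(-n)=\Psi H(-n)$. Estimates (3.3) and (3.5) hold for $u_n$ with $W=Q$ and with constants independent of $n$. Moreover $\alpha(-n)=0$ and $\mathcal G(-n)=O(e^{-2\beta'n})$.

As long as $\|r\|\le e^{2\beta't/3}$, (3.3) gives $|\alpha|\le Ce^{4\beta't/3}$, because $\mathcal L$ is nilpotent on $\mathcal E$. The argument of Step 3, with integrals starting at $-n$, then gives $\|r\|\le Ce^{\beta't}$. By continuity, this bound holds on $[-n,T_0]$ for some $T_0$ independent of $n$.

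The derivatives $\partial_tu_n$ are bounded in $H^{-1}$. So a subsequence of $u_n$ converges, for each $t\le T_0$, weakly in $H^1_0$ and strongly in $L^2_{loc}$. The limit solves the equation, satisfies the same bound, and lies in the uniqueness class of the Cauchy problem. It is therefore an incoming solitary wave. ∎

### 3.2. The reflected wave

Let $k=\frac\beta2+i$, so that $\operatorname{Im}k^2=\beta$. Define
$$
\psi=\Psi e^{ik\theta_0\cdot x}-(\Delta_\Omega+k^2)^{-1}[\Delta,\Psi]e^{ik\theta_0\cdot x},\qquad q=[\Delta,\Psi]\psi.
$$
Then $(\Delta+k^2)\psi=0$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. The function $q$ has compact support, so $\widehat q$ is entire.

Let $\Sigma=\{\zeta\in\mathbb C^d:\zeta^2=k^2\}$. This is a complex manifold, and it is connected because $d\ge2$. The next lemma is a form of Rellich's uniqueness theorem.

**Lemma 3.2.** *$\widehat q$ does not vanish identically on $\Sigma$.*

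*Proof.* The function $\psi_1=\Psi\psi-e^{ik\theta_0\cdot x}$ belongs to $L^2(\mathbb R^d)$ and solves $(\Delta+k^2)\psi_1=q$. If $\widehat q=0$ on $\Sigma$, then $\widehat{\psi_1}=\widehat q/(k^2-\zeta^2)$ is entire.

If the Fourier transform of a compactly supported distribution, divided by a polynomial, is entire, then the quotient is again such a Fourier transform [Hö, Theorem 7.3.2]. Hence $\psi_1$ has compact support.

It follows that $\psi=e^{ik\theta_0\cdot x}$ near infinity, and then on the connected set $\Omega$ by analyticity. This contradicts $\psi=0$ on $\partial\Omega$. ∎

Fix $T_0<0$ so that the estimates of §3.1 apply for $t\le T_0$. Let $0\le\vartheta(t)\le1$ be smooth, equal to $1$ for $t\le T_0-1$ and to $0$ for $t\ge T_0$. For a function $f(t,x)$ put
$$
\widetilde f(z)=\int\vartheta(t)e^{itz}f(t)\,dt.
$$
By Proposition 3.1, $\widetilde u(z)\in H^1(B)$ and $\widetilde r(z)\in H_0^1(\Omega)$ are holomorphic for $\operatorname{Im}z<\beta$. Set
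$$
\ell(\varepsilon)=\int\vartheta(t)\,|t|^{-\frac{d-1}2}e^{\varepsilon t}dt.
$$
Since $d\le3$, $\ell(\varepsilon)\to\infty$ as $\varepsilon\downarrow0$.

**Lemma 3.3.** *There is $c_*\ne0$ such that $\widetilde u(k^2-i\varepsilon)/\ell(\varepsilon)\to c_*\psi$ in $H^1(B)$ as $\varepsilon\downarrow0$.*

*Proof.* Write $z=k^2-i\varepsilon$. By (2.1), as $t\to-\infty$,
$$
H(t,x)=c_*|t|^{-\frac{d-1}2}e^{-ik^2t}\big(e^{ik\theta_0\cdot x}+o(1)\big)\quad\text{in }C^1(\overline B),
$$
with $c_*\neq0$. Thus $\widetilde H(z)/\ell(\varepsilon)\to c_*e^{ik\theta_0\cdot x}$ in $C^1(\overline B)$. In the same space, $W^\sharp-H=O(e^{(\beta+e_0)t})$, so its transform stays bounded.

Write (3.2) as $(i\partial_t+\Delta)r=-[\Delta,\Psi]H+S$, and let $0<\kappa<1$. We have
$$
e^{-\kappa\langle x\rangle}|H|^{p-1}\le Ce^{\kappa\beta t},\qquad\||r|^p\|_{L^{b'}}\le C\|r\|^p.
$$
Taking $\beta'$ close to $\beta$ in (3.1), we get
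$$
\|e^{-\kappa\langle x\rangle}S(t)\|_{H^{-1}(\Omega)}\le Ce^{(\beta+\delta)t}.
$$
Consequently $(\Delta_\Omega+z)\widetilde r(z)=-[\Delta,\Psi]\widetilde H(z)+S_z$, where
$$
S_z=\widetilde S(z)+i\int\vartheta'e^{itz}r\,dt,
$$
and $e^{-\kappa\langle x\rangle}S_z$ stays bounded in $H^{-1}$ as $\varepsilon\downarrow0$.

The operator $\Delta_\Omega+z:H^1_0\to H^{-1}$ is uniformly invertible for $z$ near $k^2$. Conjugating it by $e^{-\kappa\langle x\rangle}$ changes it by $O(\kappa)$, so it remains uniformly invertible if $\kappa$ is small. It follows that
$$
\widetilde r(z)=-(\Delta_\Omega+z)^{-1}[\Delta,\Psi]\widetilde H(z)+O(1)\quad\text{in }H^1(B).
$$
Since $u=\Psi W^\sharp+r$, dividing by $\ell(\varepsilon)$ gives the result. ∎

### 3.3. Exponential decay ahead of the wave

Fix $c_1<\beta$, and set
$$
\rho_{\eta,c}(t,x)=e^{\eta(x_1-ct)},\qquad\mathcal O_{\eta_0}=\{\zeta_1\in\mathbb C:\ c_1<2\operatorname{Re}\zeta_1<\beta,\ 0<\operatorname{Im}\zeta_1<\eta_0\}.
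$$
Suppose that $\rho_{\eta,c}f\in N$ for $0<\eta<\eta_0$ and $c_1<c<\beta$. For $\zeta=(\zeta_1,\xi')\in\mathcal O_{\eta_0}\times\mathbb R^{d-1}$, define
$$
G_f(\zeta)=\iint e^{-i\zeta\cdot x+it\zeta^2}f(t,x)\,dx\,dt,
$$
where the Fourier transform in $x'$ is taken first, by the Hausdorff–Young inequality.

The exponential has modulus $\rho_{\eta,c}$, with $\eta=\operatorname{Im}\zeta_1$ and $c=2\operatorname{Re}\zeta_1$. The set of allowed pairs $(\eta,\eta c)$ is open, so locally there is a factor $e^{-\delta(|t|+|x_1|)}$ to spare. By Hölder's inequality and Fubini's theorem, for almost every $\xi'$ the integral in $(t,x_1)$ converges absolutely and is holomorphic in $\zeta_1\in\mathcal O_{\eta_0}$.

**Proposition 3.4.** *Let $w\in C(\mathbb R,L^2)\cap L^\infty H^1\cap X$ satisfy $\|w(t)\|_{L^2}\to0$ as $t\to\pm\infty$. Let $f=(i\partial_t+\Delta)w$. Assume that $|f|\le g_0+C|w|^p$, where*
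$$
\|1_{t<-n}w\|_X+\|1_{t<-n}g_0\|_N\le Ce^{-\delta n}\quad\text{for }n\ge0,
$$
$$
\rho_{\eta,c}\,g_0\in N\quad\text{for }0\le\eta<1,\ c_1\le c\le\beta .
$$
*Then $\rho_{\eta,c}w\in X$ for $0\le\eta<1$ and $c_1<c<\beta$. Moreover $G_f(\cdot,\xi')=0$ on $\mathcal O_1$ for almost every $\xi'$.*

The proof splits the propagator into slow and fast parts, in the spirit of Enss [En]. Exponential weights of this type are familiar from unique continuation [KS], [KPV]. We need the following lemma, proved in Appendix B.

**Lemma 3.5.** *Let $a,x^*\in\mathbb R$ and $\kappa,D>0$. There is an increasing function $\mu:\mathbb R\to(0,1)$, depending continuously on these parameters, such that for all $\tau\ge0$ the operators*
$$
1_{x_1>x^*+D}\,\mu(D_1)e^{-i\tau\Delta}\,1_{x_1<x^*+(a-\kappa)\tau},\qquad 1_{x_1>x^*+D}\,(1-\mu(D_1))e^{i\tau\Delta}\,1_{x_1<x^*-(a+\kappa)\tau}
$$
*have norm at most $e^{-\kappa D/4}$ on $L^2$.*

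A multiplier that increases from $0$ to $1$ is an average of half-line projections. It is therefore bounded on $L^q$, for $1<q<\infty$, by a constant depending only on $q$.

*Proof of Proposition 3.4.* By (1.3), $f\in N$. Since $w$ tends to zero at both ends,
$$
w(t)=-i\int_{-\infty}^te^{i(t-s)\Delta}f(s)\,ds=i\int_t^{\infty}e^{i(t-s)\Delta}f(s)\,ds. \tag{3.6}
$$

**Step 1: Decay at a small rate.** In this step we assume $c_1=0$, by a Galilean transformation. For $n\ge1$ let
$$
E_n=\{t\le-n/2\}\cup\big\{t>-n/2,\ x_1>\sqrt{n(t+n)}\big\},\qquad\epsilon(n)=\|1_{E_n}w\|_X.
$$
The sets $E_n$ decrease to the empty set, so $\epsilon(n)\to0$. The assumptions and (1.3) give
$$
\|1_{E_n}f\|_N\le Ce^{-\delta n}+C\epsilon(n)^{m-1}. \tag{3.7}
$$

Let $\gamma=m/2$, so that $1<\gamma<m-1$. For $t>-n/2$ define $x^*,D,a,\kappa$ by
$$
x^*=\frac{\gamma^{1/2}+\gamma^{-1/2}}2\sqrt{n(t+n)},\qquad x^*+D=\sqrt{\gamma n(t+n)},\qquad a\pm\kappa=\frac{\gamma^{\pm1/2}}2\sqrt{\frac n{t+n}}.
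$$
Then $\kappa D$ is a fixed positive multiple of $n$. If $(t,x)\in E_{\gamma n}$, then $x_1>x^*+D$. If $(s,y)\notin E_n$, the inequality between the arithmetic and geometric means gives, for both signs,
$$
y_1\le\sqrt{n(s+n)}\le x^*+(a\pm\kappa)(s-t).
$$
Let $\mu_t$ be the multiplier of Lemma 3.5 for these parameters. For $t>-n/2$ put
$$
\mathcal Th(t)=-i(1-\mu_t(D_1))\int_{-\infty}^te^{i(t-s)\Delta}h(s)\,ds+i\mu_t(D_1)\int_t^\infty e^{i(t-s)\Delta}h(s)\,ds.
$$
By (3.6), $w=\mathcal Tf$ for these times.

The operator $\mathcal T$ satisfies all non-endpoint Strichartz estimates, uniformly in $n$. By Lemma 3.5, $1_{E_{\gamma n}}\mathcal T1_{E_n^c}$ has norm $O(e^{-\delta n})$ from $L^1L^2$ to $L^\infty L^2$. Interpolate this with the Strichartz estimates for an admissible pair $(m_1,b_1)$ with $2<m_1<m$. We find that the same operator has norm $O(e^{-\delta n})$ from $N$ to $X$. With (3.7) and the assumption on $w$ for $t\le-n/2$, we obtain
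$$
\epsilon(\gamma n)\le C\epsilon(n)^{m-1}+Ce^{-\delta n}.
$$

Fix $\epsilon_0\in(0,1)$ with $C\epsilon_0^{m-1-\gamma}\le\frac12$. Take $n_0$ so large that $\epsilon(n_0)\le\epsilon_0$ and $Ce^{-\delta n}\le\frac12\epsilon_0^{\gamma n/n_0}$ for $n\ge n_0$. By induction, $\epsilon(\gamma^jn_0)\le\epsilon_0^{\gamma^j}$. So $\epsilon(n)$ decays exponentially.

For $c>0$ we have $\sqrt{n(t+n)}\le ct+(c+\frac1{4c})n$. Hence $\{x_1-ct>(c+\frac1{4c})n\}\subset E_n$. Returning to general $c_1$, we conclude that for every open interval $J$ with closure in $(c_1,\beta)$ there is $\eta_0>0$ such that $\rho_{\eta,c}w\in X$ for $0\le\eta<\eta_0$ and $c\in J$.

**Step 2: A weighted linear estimate.** Suppose that $\rho_{\eta,c}f\in N$ for $0\le\eta<\eta_0$ and $c\in J$. We claim that $\rho_{\eta,c}w\in X$ in the same range, and that $G_f=0$ when $0<\operatorname{Im}\zeta_1<\eta_0$ and $2\operatorname{Re}\zeta_1\in J$.

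Fix $t$ and define
$$
A_-(\zeta)=-i\int_{-\infty}^te^{-i(t-s)\zeta^2}\widehat f(s,\zeta)\,ds,\qquad A_+(\zeta)=i\int_t^\infty e^{-i(t-s)\zeta^2}\widehat f(s,\zeta)\,ds.
$$
For almost every $\xi'$, and in the strip $0<\operatorname{Im}\zeta_1<\eta_0$, the function $A_-$ is holomorphic where $2\operatorname{Re}\zeta_1<\sup J$, and $A_+$ is holomorphic where $2\operatorname{Re}\zeta_1>\inf J$.

Take $c\in J$. Let $w_\eta(t)$ be the function whose Fourier transform is $e^{-\eta ct}A_-(\xi_1+i\eta,\xi')$ for $2\xi_1<c$, and $e^{-\eta ct}A_+(\xi_1+i\eta,\xi')$ for $2\xi_1>c$. In both cases the integrand is
$$
e^{-i(t-s)(|\xi|^2-\eta^2)}\,e^{-|\eta(t-s)(2\xi_1-c)|}\,\widehat{\rho_{\eta,c}f}(s,\xi).
$$
Write the middle factor by means of
$$
e^{-|y|}=\frac1\pi\int\frac{e^{i\lambda y}}{1+\lambda^2}\,d\lambda.
$$
For each $\lambda$, the resulting multiplier is the free propagator composed with a translation and a phase, both linear in $t-s$. These do not affect the Strichartz estimates. Hence
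$$
\|w_\eta\|_{X\cap L^\infty L^2}\le C\|\rho_{\eta,c}f\|_N.
$$
The same formula, dominated convergence and (3.6) show that $w_\eta(t)\to w(t)$ in $L^2$ as $\eta\downarrow0$.

Since $c\in J$ is arbitrary, $A_+-A_-$ has zero boundary values on $\{2\xi_1\in J\}$, locally in $L^2$. Pairing with a test function of $\xi'$ and using Morera's theorem, we get $A_+=A_-$ where both are defined. This says that $G_f=0$.

It also shows that $\widehat w(t)$ extends holomorphically to the whole strip, with bounded $L^2$ norms on the horizontal lines of each smaller strip. By the Paley–Wiener theorem, $w_\eta=\rho_{\eta,c}w$. The claim follows.

**Step 3: Iteration.** Suppose $\rho_{\eta,c}w\in X$ for $\eta<\eta_0$ and $c\in J$. By (1.3), $\rho_{\eta,c}f\in N$ for $\eta<\min(1,(m-1)\eta_0)$. By Step 2, the bound on $w$ extends to this range. Since $m-1>1$, we reach $\eta_0=1$ after finitely many steps. Finally, $J$ is arbitrary. ∎

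### 3.4. Conclusion

*Proof of Proposition 2.5.* Choose $\delta_0>0$ with $\|\Psi u-H\|_{H^1(\mathbb R^d)}=O(e^{\delta_0t})$, and let
$$
\mathcal V=\{\theta:\ 2(\beta-\theta\cdot v)<\delta_0\}.
$$
Suppose that $U$ satisfies (a)–(c). These conditions persist if we decrease $T_0$ and increase $K$, so we may take $T_0$ and $\vartheta$ as in §3.2.

By the Strichartz estimates and (1.3), on an interval $[T,T']$ with $T\ge T_0$,
$$
\|U\|_X\le C\|U(T)\|_{L^2}+C\|g\|_N+C\|U\|_X^{m-1}.
$$
The first two terms are small for large $T$. A continuity argument gives $1_{t\ge T_0}U\in X$.

Put $w=U-\vartheta H$. Then $w\in X$, and $\|w(t)\|_{H^1}=O(e^{\delta_0t})$ at $-\infty$. We decompose $f=(i\partial_t+\Delta)w$ as
$$
f=f_1+f_2+f_3,\qquad f_1=\vartheta[\Delta,\Psi]u,\qquad f_2=-i\vartheta'H.
$$
For $t\ge T_0$ we have $f_3=g-F(w)$. For $t\le T_0$,
$$
f_3=(1-\vartheta)[\Delta,\Psi]u+(\Psi^p-\Psi)F(u)+(\vartheta-\vartheta^p)F(H)-\big(F(\vartheta H+w)-F(\vartheta H)\big).
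$$

Let $\eta_1=\min(\frac43,m-1)>1$. We claim that $|f_3|\le g_3+C|w|^p$, where $\rho_{\eta,c}g_3\in N$ for $0\le\eta<\eta_1$ and $c_1\le c\le\beta$. We check the terms one by one.

- The weight is bounded on the support of $g$, and on the support of $1_{t\le T_0}(1-\vartheta)[\Delta,\Psi]u$.
- The function $(\Psi^p-\Psi)F(u)$ is supported in $B$, and is $O(e^{2\beta t})$ in $L^{b'}$ by Proposition 3.1.
- The function $(\vartheta-\vartheta^p)F(H)$ has compact support in time and is $O(e^{-p|x|})$.
- The last term is at most $C|H|^{p-1}|w|+C|w|^p$. Since $\eta<p-1$, we have $\rho_{\eta,c}|H|^{p-1}\le Ce^{2(\beta-\theta\cdot v)|t|}$ for $t\le T_0$. The decay of $w$ makes up for this growth, by the choice of $\mathcal V$.

Next, $\rho_{\eta,c}f_1$ and $\rho_{\eta,c}f_2$ are in $L^1L^2$ for $0\le\eta<1$ and $c\le\beta$, by Proposition 3.1 and (2.1). Thus Proposition 3.4 applies with $g_0=|f_1|+|f_2|+g_3$. For almost every $\xi'$ it gives
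$$
G_{f_1}+G_{f_2}+G_{f_3}=0\quad\text{on }\mathcal O_1. \tag{3.8}
$$

We now continue each term beyond $\mathcal O_1$.

By Proposition 3.4 and (1.3), $\rho_{\eta,c}|w|^p\in X'$ for $\eta<m-1$ and $c_1<c<\beta$. So $G_{f_3}$ is holomorphic on $\mathcal O_{\eta_1}$.

Let $P(\zeta)=1+(\zeta-\frac v2)^2$. The equation for $Q$ gives $P\widehat H=\widehat{F(H)}$. So $PG_{f_2}=G_{-i\vartheta'F(H)}$ is also holomorphic on $\mathcal O_{\eta_1}$.

Finally,
$$
G_{f_1}(\zeta)=\int e^{-i\zeta\cdot x}\,[\Delta,\Psi]\widetilde u(\zeta^2)\,dx
$$
is holomorphic where $\operatorname{Im}\zeta_1^2<\beta$. The part of $\mathcal O_{\eta_1}$ where this holds is connected and contains $\mathcal O_1$. By (3.8), $PG_{f_1}$ agrees on that part with a function holomorphic on all of $\mathcal O_{\eta_1}$.

For small $\xi'\ne0$ and small $\varepsilon\geq0$, let
$$
\zeta^\varepsilon=\Big(\sqrt{k^2-i\varepsilon-|\xi'|^2},\ \xi'\Big),
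$$
with the root taken close to $k$. We have $\operatorname{Im}(\zeta^0_1)^2=\beta$ and $\operatorname{Re}(\zeta_1^0)^2<\operatorname{Re}k^2$. This forces $2\operatorname{Re}\zeta_1^0<\beta$, so $\zeta_1^0\in\mathcal O_{\eta_1}$. Hence, for almost every small $\xi'$, the quantity $P(\zeta^\varepsilon)G_{f_1}(\zeta^\varepsilon)$ stays bounded as $\varepsilon\downarrow0$.

On the other hand, Lemma 3.3 gives $G_{f_1}(\zeta^\varepsilon)/\ell(\varepsilon)\to c_*\widehat q(\zeta^0)$. Since $\ell(\varepsilon)\to\infty$,
$$
P(\zeta^0)\,\widehat q(\zeta^0)=0\quad\text{for almost every small }\xi'\in\mathbb R^{d-1}.
$$
For complex $\xi'$ near $0$, the map $\xi'\mapsto\zeta^0$ is a chart of $\Sigma$. So $P\widehat q$ vanishes on an open subset of $\Sigma$, and then on all of $\Sigma$ by connectedness. On $\Sigma$ the function $P=1+k^2+\frac{\beta^2}4-v\cdot\zeta$ is not identically zero. Thus $\widehat q=0$ on $\Sigma$, which contradicts Lemma 3.2. ∎

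## 4. Inelasticity for an arbitrary obstacle

In this section $d=3$. The following lemma is proved in Appendix B.

**Lemma 4.1.** *Let $0<c<c'\le\beta$. There is a smooth nondecreasing function $\mu$, going from $0$ to $1$, such that for $s,t\ge1$,*
$$
\big\|1_{x_1>c't}\,\mu_{t,s}(D_1)e^{i(t-s)\Delta}1_{x_1<cs}\big\|_{L^{6/5}\to L^6}\le C(c'-c)^{-5}|t-s|^{-2/3}(t+s)^{-2}.
$$
*Here $\mu_{t,s}=1-\mu$ if $s<t$, and $\mu_{t,s}=\mu$ if $s>t$.*

*Proof of Theorem 1.5.* Let $\theta\in\mathcal V$. Suppose that, for some $\underline c<\beta$,
$$
\|u(t)\|_{L^2(x_1>\underline ct)}\to0\quad\text{as }t\to+\infty. \tag{4.1}
$$
We may assume $\underline c>0$. We show that the three conditions of Corollary 2.6 hold for any $\underline c<c_0<c_1<\beta$. Condition (1) is immediate.

**Step 1: Strichartz bound ahead of the wave.** Let $w=\Psi u$ and
$$
f=(i\partial_t+\Delta)w=[\Delta,\Psi]u-\Psi F(u).
$$
Then $f\in L^\infty_tL^{6/5}_x$. For large $T$ and any $T'>T$, set
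$$
S(c)=\|1_{x_1>ct}\,u\|_{L^2([T,T'],L^6)}.
$$
This is finite by Sobolev's inequality.

Let $\underline c\le c<c'\le\beta$, and let $\mu$ be given by Lemma 4.1. For $T\le t\le T'$,
$$
\begin{aligned}
w(t)={}&(1-\mu(D_1))\Big(e^{i(t-T)\Delta}w(T)-i\int_T^te^{i(t-s)\Delta}f\,ds\Big)\\
&+\mu(D_1)\Big(e^{i(t-T')\Delta}w(T')+i\int_t^{T'}e^{i(t-s)\Delta}f\,ds\Big).
\end{aligned}
$$
We estimate the right side in $L^2L^6$ on $\{x_1>c't\}$.

The two free waves contribute $O(1)$, by the endpoint Strichartz estimate. The part of $f$ in $\{x_1<cs\}$ contributes $O((c'-c)^{-5})$, by Lemma 4.1. In $\{x_1>cs\}$ we have $f=-F(u)$. By the inhomogeneous endpoint estimate and Hölder's inequality, this part contributes at most
$$
C\sup_{s\ge T}\|u(s)\|^{p-1}_{L^{3(p-1)/2}(x_1>\underline cs)}\,S(c).
$$
Since $2\le\frac32(p-1)<6$, the supremum tends to zero as $T\to\infty$, by (4.1) and the $H^1$ bound. Hence, for a fixed large $T$,
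$$
S(c')\le2^{-6}S(c)+C(c'-c)^{-5}.
$$
Given $c\in(\underline c,\beta)$, iterate this inequality along the sequence $\underline c+2^{-j}(c-\underline c)$, $j\ge0$. Since $S(\underline c)<\infty$, we obtain $S(c)\le C(c-\underline c)^{-5}$, uniformly in $T'$. Thus
$$
1_{x_1>ct}\,u\in L^2([1,\infty),L^6)\quad\text{for all }c>\underline c. \tag{4.2}
$$
Interpolation with $L^\infty L^2$ gives condition (2).

**Step 2: Convexity.** We use a propagation observable of the type introduced by Graf [Gr]. Take $c\in(\underline c,c_0)$. Let $\Gamma$ be a smooth convex function that vanishes on $(-\infty,c]$, with $\Gamma''$ compactly supported and $\Gamma''\ge1$ on $[c_0,c_1]$. Put $y=x_1/t$ and
$$
J(t)=\int t\,\Gamma(y)|u|^2dx\ge0.
$$
This is finite by Lemma 2.4. By (2.4) and (4.1),
$$
J'=\int(\Gamma-y\Gamma')|u|^2+2\operatorname{Im}\int\Gamma'\,\bar u\,\partial_1u\longrightarrow0 .
$$
For $t\ge T$ the weight vanishes near the obstacle. So (2.4) and (2.5) give $tJ''=\mathcal K-\mathcal N$, where
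$$
\mathcal K=\int\Gamma''\,|2\partial_1u-iyu|^2,\qquad\mathcal N=\frac1{t^2}\int\Gamma^{(4)}|u|^2+2\,\frac{p-1}{p+1}\int\Gamma''|u|^{p+1}.
$$
By Hölder's inequality, $\int\Gamma''|u|^{p+1}\le C\|u\|^2_{L^6(x_1>ct)}$. Hence $\mathcal N\in L^1(T,\infty)$, by (4.2).

We have $-J'(t)=\int_t^\infty(\mathcal K-\mathcal N)\frac{ds}s$. Integrating once more and using $J\ge0$, we get
$$
\int_T^\infty\Big(1-\frac Ts\Big)\mathcal K(s)\,ds\le J(T)+\|\mathcal N\|_{L^1}.
$$
Condition (3) follows by the Cauchy–Schwarz inequality. This contradicts Corollary 2.6 and proves (1.2).

**Step 3: Conclusion.** Suppose that $u-H_+\to0$ in $H^1(\Omega)$, where $H_+$ is a soliton with frequency $\omega_+$ and velocity $v_+$. Then $u$ is bounded in $H^1_0$. If $v_+\ne0$, the conservation laws give
$$
M(Q_{\omega_+})=M(Q),\qquad E(Q_{\omega_+})+\frac{|v_+|^2}8M(Q)=E(Q)+\frac{\beta^2}8M(Q).
$$
If $p>\frac73$, the first identity gives $\omega_+=1$. If $p=\frac73$, both ground states have zero energy. In either case $|v_+|=\beta$.

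Thus $|v_+|\le\beta$ always, and there are $\theta\in\mathcal V$ and $c$ with $\theta\cdot v_+<c<\beta$. For this choice the integral in (1.2) tends to zero, a contradiction. ∎

## Appendix A. Proofs of two technical lemmas

*Proof of Lemma 2.1.* By (2.2),
$$
\Big|\frac d{ds}\int a|f|^2\Big|\le C\|f\nabla a\|_{L^2}.
$$
Taking $a=(|y|-K)_+^2$ gives
$$
\|(|y|-K)_+f(s)\|_{L^2}\le\|(|y|-K)_+f(s_0)\|_{L^2}+Cs_0\qquad\text{for }0<s\le s_0.
$$
The case $K=0$ shows that $\|yf\|_{L^2}$ is bounded. Choosing first $s_0$ small and then $K$ large gives the second assertion. Taking $a\in C_c^\infty$ shows that $|f(s)|^2$ converges weakly, as $s\to0$, to a measure of total mass $M(Q)$.

Suppose that $\|\nabla f(s_n)\|_{L^2}\to\infty$ for some $s_n\to0$. We use the following known fact ([We3]; see also [HK]). If $M(f_n)=M(Q)$, $E(f_n)$ is bounded and $\|\nabla f_n\|_{L^2}\to\infty$, then along a subsequence $|f_n(\cdot+y_n)|^2\rightharpoonup M(Q)\delta_0$ for some points $y_n$. Hence the limit measure is $M(Q)\delta_{y_*}$ for some $y_*$.

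It remains to prove the $H^1$ bound in (ii). Let $\chi_1^2+\chi_2^2=1$ be a smooth nonnegative partition with $\chi_2=0$ near $y_*$ and $\chi_2=1$ for $|y-y_*|\ge R$. Then
$$
E(f)=E(\chi_1f)+\frac12\|\nabla(\chi_2f)\|^2_{L^2}-\frac1{p+1}\int(1-\chi_1^{p+1})|f|^{p+1}+O(1).
$$
We have $E(\chi_1f)\ge0$ and $1-\chi_1^{p+1}\le C\chi_2^2$. Moreover,
$$
\int\chi_2^2|f|^{2+4/d}\le C\|f\|^{4/d}_{L^2(\operatorname{supp}\chi_2)}\big(\|\nabla(\chi_2f)\|_{L^2}^2+1\big).
$$
For $d=3$ this follows from the Hölder and Sobolev inequalities. For $d=2$ it follows from $\|h\|_{L^2}\le C\|\nabla h\|_{L^1}$ with $h=\chi_2|f|^2$. The first factor on the right tends to zero as $s\to0$, so $\|\nabla(\chi_2f)\|_{L^2}$ is bounded. ∎

*Proof of Lemma 2.3.* Suppose that $Z\in H^2$ solves $(\mathcal L+\lambda)Z=G$, with $\lambda\ne0$ real and $|G|\le CQ^p$. Since $Z$ is bounded,
$$
|(-\Delta+1-i\lambda)Z|\le CQ^{p-1}.
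$$
Both $p-1$ and $\operatorname{Re}\sqrt{1-i\lambda}$ exceed $1$. Convolution with the Green function therefore gives $|Z|+|\nabla Z|\le Ce^{-(1+\delta)|x|}\le CQ$. This applies in particular to $Z_1=\mathcal Y^-$.

The equation for $W=Q+h$ reads
$$
\partial_th+\mathcal Lh=iQ^p\Big(F\big(1+\tfrac hQ\big)-1-F'(1)\tfrac hQ\Big),
$$
and $F$ is real analytic near $1$. Insert $h=\sum_{j=1}^K(Ae^{e_0t})^jZ_j$. For $2\le j\le K$, the coefficient of $(Ae^{e_0t})^j$ gives an equation $(\mathcal L+je_0)Z_j=G_j$. Here $G_j/Q^p$ is a polynomial in the bounded functions $Z_l/Q$, $l<j$, and their conjugates.

Since $-je_0$ is not in the spectrum of $\mathcal L$, we can solve these equations successively. The first paragraph gives the bounds on $Z_j$. By Taylor's formula, $|\mathcal R|+|\partial_t\mathcal R|\le Ce^{(K+1)e_0t}Q^p$. It remains to choose $K\ge1$ with $(K+1)e_0\ge2\beta$. ∎

## Appendix B. Computation of two kernel estimates

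*Proof of Lemma 3.5.* By a translation and a Galilean transformation, assume $a=x^*=0$. Let $R=D/\kappa$ and
$$
\mu(\zeta)=\sqrt{R/\pi}\int_0^\infty e^{-R(\zeta-y)^2}dy.
$$
This function is entire, and $|\mu(\xi+i\eta)|\le e^{R\eta^2}\mu(\xi)$. For $\lambda\ge0$,
$$
\mu(\xi)e^{-\lambda\xi}\le\sqrt{R/\pi}\int_{\mathbb R} e^{-R(\xi-y)^2-\lambda(\xi-y)}dy=e^{\lambda^2/4R}.
$$
For $\eta>0$, the operator $e^{\eta x_1}\mu(D_1)e^{-i\tau\Delta}e^{-\eta x_1}$ is a Fourier multiplier. The modulus of its symbol is
$$
|\mu(\xi_1+i\eta)|\,e^{-2\tau\eta\xi_1}\le e^{\eta^2(R+\tau^2/R)}.
$$
The two cutoffs contribute the factor $e^{-\eta(D+\kappa\tau)}$. Optimizing in $\eta$, we bound the norm of the first operator by
$$
\exp\Big(-\frac{\kappa D}4\cdot\frac{(D+\kappa\tau)^2}{D^2+\kappa^2\tau^2}\Big)\le e^{-\kappa D/4}.
$$
The second operator is treated in the same way, since $1-\mu(\zeta)=\mu(-\zeta)$. ∎

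*Proof of Lemma 4.1.* Put $a=c'-c$ and $\tau=t-s$. Choose $\mu$ with $\mu(\xi)=0$ for $2\xi\le c+\frac a3$, $\mu(\xi)=1$ for $2\xi\ge c+\frac{2a}3$, and $|\mu^{(j)}|\le C_ja^{-j}$.

The operator is the tensor product of the two-dimensional propagator in $x'$ and of a one-dimensional operator. The former has norm at most $C|\tau|^{-2/3}$ from $L^{6/5}$ to $L^6$. The latter has, for $x_1>c't$ and $y_1<cs$, the kernel
$$
K(x_1,y_1)=\frac1{2\pi}\int e^{i\Phi(\xi)}\mu_{t,s}(\xi)\,d\xi,\qquad\Phi=(x_1-y_1)\xi-\tau\xi^2.
$$
On the support of $\mu_{t,s}$,
$$
\Phi'\ge\Lambda:=\frac a3(t+s)+(x_1-c't)+(cs-y_1),
$$
and we note that $|\tau|\le3\Lambda/a$.

After three integrations by parts, the amplitude is a combination of the terms $\mu_{t,s}^{(3-j)}\tau^j(\Phi')^{-3-j}$, $0\le j\le3$. Those with $j<3$ are $O(a^{-3}\Lambda^{-3})$ and are supported in an interval of length at most $a$. The term with $j=3$ has $L^1$ norm $O(\tau^2\Lambda^{-5})$. Hence $|K|\le Ca^{-2}\Lambda^{-3}$, and
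$$
\|K\|_{L^6(x_1>c't,\ y_1<cs)}\le Ca^{-2}\big(a(t+s)\big)^{-8/3}\le Ca^{-5}(t+s)^{-2}.
$$
The Minkowski and Hölder inequalities finish the proof. ∎
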